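\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathcal{L}\text{-}\mathcal{P}^{+}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\raising}[2]{\left(#1\right)^{\overline{#2}}}
\newcommand{\falling}[2]{\left(#1\right)^{\underline{#2}}}
\newcommand{\HGF}[5]{{}_{#1}F_{#2}\left(\genfrac..{0pt}{}{#3}{#4};#5\right)}

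\title[Sharp conditions for real roots]{Sharp conditions for real roots of hypergeometric polynomials, and Sokal's problem for ${}_1F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergeometric polynomials; Laguerre--P\'olya class; Finite free convolution; Zeros}
\subjclass[2020]{Primary: 33C20; Secondary: 30C15, 34C10}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the real-rootedness of hypergeometric polynomials and functions beyond the classical second-order cases. For the ${}_2F_2$ polynomials with positive parameters, and for a family of ${}_3F_2$ polynomials, we show that the number of non-real zeros is monotone in the larger denominator parameter, so that real-rootedness is decided by a single threshold. We then determine all positive parameters for which ${}_1F_2$ belongs to the Laguerre--P\'olya class, which is the first open case of a problem of Sokal. For every $p$, we also solve this problem for ${}_pF_{p+1}$ on an open set of interlacing parameters, where the answer is one linear inequality.
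\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For which parameters does a hypergeometric polynomial have only real zeros? When its differential equation is of second order, the polynomial is of Laguerre, Bessel or Jacobi type, and the answer goes back to Hilbert and Klein; see \cite[\S\S 6.72--6.73]{Szego} and \cite{DJJ}. Much less is known from the third order on, that is, starting with the ${}_2F_2$, ${}_3F_1$ and ${}_3F_2$ polynomials.

The question has a transcendental counterpart, put forward by Sokal \cite{Sokal}: for which positive parameters does ${}_pF_q$ belong to the Laguerre--P\'olya class $\LP$? For $p=0$ it always does. For $p=q$, building on work of Ki and Kim \cite{KK}, Sokal showed that it does exactly when the parameters can be paired so that each numerator parameter exceeds its partner by a non-negative integer. He left open the case $1\le p<q$, already for ${}_1F_2$.

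Several sufficient conditions are available. Products of Bessel functions give special families \cite{DJM,Sokal}. Mart\'inez-Finkelshtein, Morales and Perales \cite{MMP} used finite free convolutions to assemble real-rooted hypergeometric polynomials of all orders from the classical ones. Cho, Chung and Park \cite{CCP} obtained regions of parameters for which ${}_1F_2$ is, or is not, in $\LP$, and related questions are studied in \cite{KaKa}. Our goal is to obtain conditions that are both necessary and sufficient. Real zeros can leave the real line only by colliding, so we study what the differential equation says at a double zero. Let us describe the main results.

After the preliminaries of Section~\ref{sec:prelim}, we consider in Section~\ref{sec:third} the polynomials
\begin{equation}\label{eq:intro}
\HGF{2}{2}{-n,\ a}{b,\ c}{x}\quad\text{and}\quad \HGF{3}{2}{-n,\ -d,\ a}{b,\ c}{-x},\qquad a>0,\quad 0<b\le c,\quad d>n-1.
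\end{equation}
We prove that, as $c$ increases, every double zero turns into a non-real pair, and no pair ever returns. This gives an exact count of the non-real zeros (Theorem~\ref{thm:count}). In particular, in each degree, these polynomials are real-rooted if and only if $c$ does not exceed a threshold, which is the first zero of a discriminant.

Section~\ref{sec:general} deals with arbitrary order. Assume that
$$
a_1\ge\tfrac12,\qquad 0<b_1\le a_1+\tfrac12\le b_2\le a_2\le b_3\le\dots\le a_p\le b_{p+1},\qquad a_1-b_1\notin\Z_{\ge0}.
$$
We show (Theorem~\ref{thm:general}) that
$$
\HGF{p}{p+1}{a_1,\dots,a_p}{b_1,\dots,b_{p+1}}{x}\in\LP\quad\Longleftrightarrow\quad \sum_{j=1}^{p+1}b_j-\sum_{i=1}^pa_i\le 2a_1+\frac12 .
$$
The same inequality decides whether two associated families of polynomials are real-rooted in every degree.

In Section~\ref{sec:sokal} we solve Sokal's problem for ${}_1F_2(a;b,c;x)$, with $a>0$ and $0<b\le c$ (Theorem~\ref{thm:sokal} and Table~\ref{tab:1F2}). Apart from the classical case $a-b\in\Z_{\ge0}$, when the function is always in $\LP$, the answer is as follows:
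\begin{itemize}
\item If $a\ge1/2$ and $b\le a+1/2$, then ${}_1F_2\in\LP$ if and only if $b+c\le 3a+1/2$.
\item In general, ${}_1F_2\in\LP$ if and only if $c$ does not exceed a threshold $\tau(a,b)$. An explicit inequality between gamma functions tells when this threshold is $3a+1/2-b$. When it is smaller, it marks the first appearance of a double zero.
\end{itemize}
The necessity of these linear inequalities comes from classical asymptotics, and the plane $b+c=3a+1/2$ is familiar from the study of positivity of ${}_1F_2$ \cite{CY}. What is new here is their sufficiency, together with the monotonicity that produces the thresholds.

Finally, Section~\ref{sec:conv} explains how these results enlarge the stock of building blocks for the method of \cite{MMP}. We do not solve Sokal's problem for general $p<q$. Also, outside the explicit range our thresholds are characterized exactly, but not given in closed form.

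\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergeometric polynomials and the Laguerre--P\'olya class}\

We follow the notation of \cite{MMP}. The rising and falling factorials are
$$
\raising{a}{k}=a(a+1)\cdots(a+k-1),\qquad \falling{a}{k}=a(a-1)\cdots(a-k+1).
$$
For a tuple $\bm a$, the symbols $\raising{\bm a}{k}$, $\falling{\bm a}{k}$ and $\Gamma(\bm a)$ denote products over its entries, and
$$
\HGF{p}{q}{\bm a}{\bm b}{x}=\sum_{k\ge0}\frac{\raising{\bm a}{k}}{\raising{\bm b}{k}}\frac{x^k}{k!}.
$$
We write $\P_n(K)$ for the polynomials of degree at most $n$ with all their zeros in $K$, and $\theta=x\,d/dx$. The \textbf{Laguerre--P\'olya class} $\LP$ consists of the locally uniform limits of real polynomials with only non-positive zeros.

Let $\bm a\in\R_{>0}^p$, $\bm b\in\R_{>0}^{p+1}$, and $F(x)={}_pF_{p+1}(\bm a;\bm b;x)$. This entire function has order $1/2$. By Hadamard's theorem it has infinitely many zeros, and it is in $\LP$ if and only if all of them are real. By the theorem of P\'olya and Schur \cite{PS} on Jensen polynomials,
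\begin{equation}\label{eq:jensen}
F\in\LP\quad\Longleftrightarrow\quad \HGF{p+1}{p+1}{-n,\ \bm a}{\bm b}{x}\in\P_n(\R_{>0})\ \text{ for all } n\in\N.
\end{equation}

\subsection{Some classical facts}\

For $b>0$, $d>n-1$ and $\lambda>b-1$, each of
\begin{equation}\label{eq:classical}
\HGF{1}{1}{-n}{b}{x},\qquad \HGF{2}{1}{-n,\ -d}{b}{-x},\qquad \HGF{2}{1}{-n,\ n+\lambda}{b}{x}
\end{equation}
has $n$ simple positive zeros, being a Laguerre or Jacobi polynomial after a change of variable \cite{Szego}. The Bessel function ${}_0F_1(\,\cdot\,;b;x)$ is in $\LP$ and has simple zeros.

The operator $(\theta+a)/a$ raises a numerator parameter $a$ by one. Rolle's theorem, applied to $x^af(x)$, shows that for $a>0$,
\begin{equation}\label{eq:rolle}
f\in\P_n(\R_{>0})\quad\Longrightarrow\quad(\theta+a)f\in\P_n(\R_{>0}).
\end{equation}

The polynomials studied in Sections~\ref{sec:third}--\ref{sec:sokal} have coefficients of strictly alternating signs, so their real zeros are positive. We will repeatedly use the following \textbf{deformation principle}: in a connected continuous family of such polynomials, of fixed degree and without multiple positive zeros, the number of real zeros is constant.

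\subsection{Behavior at infinity}\

Let $F$ be as above, with $a_1<a_i$ for $i\ge2$, and put
\begin{equation}\label{eq:nuR}
\nu=\sum_i a_i-\sum_jb_j+\frac12,\qquad R=\frac{\sqrt\pi\,\Gamma(a_1)\prod_{i\ge2}\Gamma(a_i-a_1)}{\prod_j\Gamma(b_j-a_1)}.
\end{equation}
It is classical (see \cite[\S16.11]{DLMF} and \cite[\S5.11]{Luke}) that, as $z\to+\infty$,
\begin{equation}\label{eq:asymp}
\frac{\sqrt\pi\,\Gamma(\bm a)}{\Gamma(\bm b)}F\Big(-\frac{z^2}4\Big)=\Big(\frac z2\Big)^{\nu}\Big(\cos\Big(z+\frac{\pi\nu}2\Big)+o(1)\Big)+\Big(\frac z2\Big)^{-2a_1}\big(R+o(1)\big).
\end{equation}
For $p=1$ we also use this formula in the half-plane $\Re z\ge0$. There the two error terms are $O(e^{|\Im z|}/|z|)$ and $O(|z|^{-2})$, respectively, locally uniformly in the parameters.

\begin{lemma}\label{lem:infinity}
\begin{enumerate}
\item[(i)] If $2a_1+\nu<0$ and $R\ne0$, or if $2a_1+\nu=0$ and $|R|>1$, then $F\notin\LP$.
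\item[(ii)] Let $p=1$, and let the parameters depend continuously on a real variable $t$. Assume that either $2a_1+\nu>0$ at $t_0$, or else $2a_1+\nu=0$ for all $t$ and $|R|<1$ at $t_0$. If at $t_0$ all zeros of $F$ are real and simple, then $F\in\LP$ for all $t$ near $t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), formula \eqref{eq:asymp} shows that only finitely many of the zeros of $F$ are real.

In case (ii), divide \eqref{eq:asymp} by $(z/2)^\nu$. For large $|z|$, and uniformly for $t$ near $t_0$, the result differs from $\cos(z+\pi\nu/2)$ by at most $\rho+Ce^{|\Im z|}/|z|$, with $\rho<1$. Hence it has no zeros with $|\Im z|$ large. On the lines $\Re z+\pi\nu/2\in\pi\Z$ the cosine has modulus $\cosh(\Im z)$. By Rouch\'e's theorem, far to the right there is exactly one zero between two consecutive lines, and by symmetry it is real. Thus all non-real zeros of $F$ lie in a fixed disk. The zeros in the closure of this disk are real and simple at $t_0$, so they stay real for $t$ near $t_0$.
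\end{proof}

\section{Real zeros of ${}_2F_2$ and ${}_3F_2$ polynomials}\label{sec:third}

Throughout this section $a>0$ and $0<b\le c$. The tuple $\bm d$ is either empty, or $(n)$, or $(n,d)$ with $d>n-1$, and
\begin{equation}\label{eq:f}
f(x)=\sum_{k\ge0}(-1)^k\,\frac{\falling{\bm d}{k}\raising{a}{k}}{\raising{b}{k}\raising{c}{k}}\,\frac{x^k}{k!}.
\end{equation}
In the first case $f(x)={}_1F_2(a;b,c;-x)$, and in the other two $f$ is one of the polynomials \eqref{eq:intro}. It satisfies
\begin{equation}\label{eq:ode}
A(\theta)f+xB(\theta)f=0,
\end{equation}
where
$$
A(u)=u(u+b-1)(u+c-1),\qquad B(u)=(u+a)\prod_i(d_i-u).
$$
Let $\varepsilon\in\{0,1\}$ be the coefficient of $u^3$ in $B$. The coefficient of $\theta^3f$ in \eqref{eq:ode} is $1+\varepsilon x$, so this third-order equation is regular on $(0,\infty)$. In particular, a positive zero of $f$ is at most double.

\subsection{The adjoint equation}\

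Define
\begin{equation}\label{eq:phi}
\varphi(x)=\sum_{k\ge0}(-1)^kT_kx^k,\qquad T_k=\frac{\raising{c-a}{k}\raising{\bm d+c}{k}}{k!\,\raising{c}{k}\raising{c-b+1}{k}}.
\end{equation}
These coefficients satisfy
\begin{equation}\label{eq:Trec}
A(-c-k)\,T_{k+1}=B(-c-k)\,T_k,\qquad k\ge0.
\end{equation}
The key property of $\varphi$ is that, for $a<c$, it is enveloped by its Taylor series.

\begin{lemma}\label{lem:envelope}
The function $\varphi$ continues analytically to a neighborhood of $[0,\infty)$. For $x>0$:
\begin{enumerate}
\item[(i)] if $a<c$, then $\displaystyle(-1)^k\Big(\varphi(x)-\sum_{j<k}(-1)^jT_jx^j\Big)>0$ for every $k\ge1$;
\item[(ii)] if $c\le a<c+1$, then $\varphi(x)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The continuation exists because $\varphi$ is either entire or a ${}_3F_2$ function of $-x$. Take independent random variables: $U$ with the beta distribution of parameters $(1/2,\,c-b+1/2)$, and $V_i$ with the standard gamma distribution of shape $d_i+c$. Put $Y=2\big(U\prod_iV_i\big)^{1/2}$. Since $4^k\raising{1/2}{k}=(2k)!/k!$,
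$$
\frac{\E\,Y^{2k}}{(2k)!}=\frac{\raising{\bm d+c}{k}}{k!\,\raising{c-b+1}{k}}.
$$
There are at most two variables $V_i$, so $Y\le2+\sum_iV_i$, and $Y$ has a finite exponential moment. Hence $J(x)=\E\cos(\sqrt x\,Y)$ is analytic near $[0,\infty)$, and $J\le1$ on this half-line.

For $a<c$, comparison of Taylor coefficients and analytic continuation give
$$
\varphi(x)=\frac{\Gamma(c)}{\Gamma(c-a)\Gamma(a)}\int_0^1J(xs)\,s^{c-a-1}(1-s)^{a-1}\,ds .
$$
Thus $\varphi(x)=\E\cos(\sqrt x\,X)$ for a positive random variable $X$ with a density and with moments $\E\,X^{2j}=(2j)!\,T_j$. Assertion (i) follows by averaging the elementary inequality
$$
(-1)^k\Big(\cos y-\sum_{j<k}\frac{(-1)^jy^{2j}}{(2j)!}\Big)\ge0,\qquad y\in\R,\quad k\ge1,
$$
which is strict for almost every $y$.

If $a=c$, then $\varphi=1$. If $c<a<c+1$, we get in the same way
$$
\varphi(x)=1+\frac{\Gamma(c)}{\Gamma(c-a)\Gamma(a)}\int_0^1\big(J(xs)-1\big)\,s^{c-a-1}(1-s)^{a-1}\,ds ,
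$$
and (ii) follows because $\Gamma(c-a)<0$.
\end{proof}

\begin{lemma}\label{lem:adjoint}
If $x_0>0$ is a double zero of $f$, then $\varphi(x_0)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Trec} and $A(1-c)=0$, the function $g=x^{c-1}\varphi$ solves the adjoint equation
$$
A(-\theta)g+B(-\theta)(xg)=0 .
$$
For a polynomial $P(u)=\sum p_mu^m$, Lagrange's concomitant
$$
[f,h]_P=\sum_mp_m\sum_{i+j=m-1}\theta^if\cdot(-\theta)^jh
$$
satisfies $\theta[f,h]_P=h\,P(\theta)f-f\,P(-\theta)h$. Therefore $W=[f,g]_A+[f,xg]_B$ is constant on $(0,\infty)$.

As $x\to0$ we have $W=[1,x^{c-1}]_A+O(x^c)$. The first term is $x^{c-1}$ times the divided difference of $A$ at $0$ and $1-c$. It vanishes, since these points are roots of $A$ (a multiple root if $c=1$). So $W\equiv0$. At the double zero this reads
$$
(1+\varepsilon x_0)\,\theta^2f(x_0)\,g(x_0)=0,
$$
and $\theta^2f(x_0)\ne0$.
\end{proof}

\subsection{How a double zero splits}\

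Fix $a$ and $b$. For $t\ge a$, denote by $f_t$ the function \eqref{eq:f} with its denominator parameters $(b,c)$ replaced by
\begin{equation}\label{eq:path}
\big(\min\{b,t\},\ t\big).
\end{equation}
At $t=a$ two parameters cancel, so $f_a$ is a Bessel function or one of the polynomials \eqref{eq:classical}. Its zeros are positive and simple. If $c\ge a$, then $f_c=f$.

\begin{proposition}\label{prop:split}
Let $t_0>a$, and let $x_0>0$ be a double zero of $f_{t_0}$. Then the two zeros of $f_t$ near $x_0$ are real and distinct for $t$ slightly smaller than $t_0$, and non-real for $t$ slightly larger than $t_0$.
\end{proposition}

\begin{proof}
Write $f=f_{t_0}$, and let $b\le c$ now denote its denominator parameters, so that $c>a$. We will prove that
\begin{equation}\label{eq:transversal}
\partial_cf(x_0)\cdot f''(x_0)>0 .
\end{equation}
This is enough. Indeed, $\partial_bf=\partial_cf$ when $b=c$, so both one-sided derivatives of $t\mapsto f_t(x_0)$ at $t_0$ have the sign of $f''(x_0)$. They are also the one-sided derivatives of the critical value of $f_t$ near $x_0$, and the assertion follows.

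Let $s_k$ be the $k$-th term of the series \eqref{eq:f} at $x=x_0$, and $s_{-1}=0$. Then
\begin{equation}\label{eq:moments}
\sum_ks_k=\sum_kks_k=0,\qquad M:=\sum_kk^2s_k=x_0^2f''(x_0)\ne0 .
\end{equation}
Put $G(u)=\sum_ks_k/(k+u)$. Since
$$
\partial_c\log\raising{c}{k}=\sum_{j\ge0}\Big(\frac1{c+j}-\frac1{c+j+k}\Big),
$$
the first identity in \eqref{eq:moments} yields
\begin{equation}\label{eq:dc}
\partial_cf(x_0)=\sum_{j\ge0}G(c+j).
\end{equation}
We show that each term of this sum has the sign of $M$.

By \eqref{eq:ode}, $A(k)s_k+x_0B(k-1)s_{k-1}=0$ for $k\ge0$. Divide by $k+u$ and sum over $k$. The quotient $(A(k)-A(-u))/(k+u)$ is a monic quadratic polynomial in $k$, so by \eqref{eq:moments} the first part of the sum equals $A(-u)G(u)+M$. Likewise, the second part equals $x_0\big(B(-u-1)G(u+1)+\varepsilon M\big)$. Hence
\begin{equation}\label{eq:Hrec}
H(u)-x_0B(-u-1)\,G(u+1)=(1+\varepsilon x_0)M,
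\end{equation}
where
$$
H(u)=-A(-u)G(u)=u(u+1-b)(u+1-c)\,G(u).
$$
The factor $u$ removes the pole of $G$ at the origin. So $H$ is continuous for $u>-1$, identity \eqref{eq:Hrec} holds there, and $H(c-1)=0$.

Let $h_k=H(c-1+k)/\big((1+\varepsilon x_0)M\big)$. All $T_k$ are positive, and \eqref{eq:Hrec} and \eqref{eq:Trec} give
$$
h_0=0,\qquad h_k+x_0\frac{T_{k+1}}{T_k}\,h_{k+1}=1,\quad k\ge0 .
$$
Multiplied by $(-1)^kT_kx_0^k$, these relations telescope. Since $\varphi(x_0)=0$ by Lemma~\ref{lem:adjoint}, we obtain
$$
T_kx_0^k\,h_k=(-1)^{k+1}\sum_{j<k}(-1)^jT_jx_0^j=(-1)^k\Big(\varphi(x_0)-\sum_{j<k}(-1)^jT_jx_0^j\Big).
$$
By Lemma~\ref{lem:envelope}(i), $h_k>0$ for all $k\ge1$. Therefore
$$
G(c+j)=\frac{(1+\varepsilon x_0)M\,h_{j+1}}{(c+j)(c-b+1+j)(j+1)}
$$
has the sign of $M$ for every $j\ge0$, and \eqref{eq:dc} gives \eqref{eq:transversal}.
\end{proof}

\subsection{The number of non-real zeros}\

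Now let $\bm d=(n)$ or $\bm d=(n,d)$. Denote by $m(t)$ the number of double positive zeros of $f_t$, and define the \textbf{threshold}
\begin{equation}\label{eq:tau}
\tau_{\bm d}(a,b)=\inf\{t>a:\ \text{the discriminant of $f_t$ vanishes}\}\in(a,\infty].
\end{equation}

\begin{theorem}\label{thm:count}
Let $a>0$ and $0<b\le c$, and let $f$ be either of the polynomials \eqref{eq:intro}. Then the number of non-real zeros of $f$ is
$$
2\sum_{a<t<c}m(t),
$$
where only finitely many terms are non-zero. In particular,
$$
f\in\P_n(\R)\quad\Longleftrightarrow\quad f\in\P_n(\R_{>0})\quad\Longleftrightarrow\quad c\le\tau_{\bm d}(a,b).
$$
\end{theorem}

\begin{proof}
Suppose first that $c\le a$; we must show that $f$ is real-rooted. For $a=c$ it is one of the polynomials \eqref{eq:classical}. For $c\le a<c+1$ it has no multiple positive zeros, by Lemmas~\ref{lem:envelope}(ii) and \ref{lem:adjoint}, so the deformation principle applies. Larger values of $a$ are reached by \eqref{eq:rolle}.

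Let now $c>a$, and follow $f_t$ from $t=a$ to $t=c$. Under a small change of $t$, simple real zeros stay real and simple, and non-real zeros stay non-real. By Proposition~\ref{prop:split}, the set of $t$ with $m(t)>0$ has no accumulation points. Moreover, the number of non-real zeros is continuous from the left and increases by $2m(t)$ immediately after $t$. This proves the formula. At the first zero of the discriminant all zeros are still real, so $\tau_{\bm d}(a,b)$, if finite, is the least $t$ with $m(t)>0$.
\end{proof}

\begin{example}
For $\bm d=(2)$, real-rootedness means $a(b+1)(c+1)\ge(a+1)bc$, that is, $c\,(b-a)\le a(b+1)$. There is no restriction on $c$ if $b\le a$, and an upper bound otherwise.
\end{example}

\begin{remark}
It matters which parameter is varied. Fix $b>0$ and $c>2b+2$. The ${}_2F_2$ polynomial in \eqref{eq:intro} is real-rooted for $a=b$ and for $a=b+1$. By Lemma~\ref{lem:infinity}(i) and \eqref{eq:jensen}, there are degrees in which it is not real-rooted for $a=b+1/2$. So there is no monotonicity in $a$.
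\end{remark}

\section{General hypergeometric polynomials}\label{sec:general}

In higher order, a double zero no longer determines a solution of the differential equation up to a factor. We replace the equation by a first-order recurrence for the coefficients, with rational multipliers of degree at most three at infinity, and apply the following Parseval identity.

\begin{lemma}\label{lem:parseval}
Let $s_0,\dots,s_n$ be real numbers with $\sum s_k=\sum ks_k=0$, and let $G(u)=\sum_ks_k/(k+u)$. Let $\sigma>0$, and let $P$ be a real rational function without poles in $\Re u\ge-\sigma$, such that $P(u)=O(|u|^3)$ at infinity. Then
$$
\sum_{k=0}^nP(k)\,s_k\,G(k+2\sigma)=\frac1\pi\int_0^\infty\Re P(-\sigma+iy)\,|G(\sigma+iy)|^2\,dy .
$$
\end{lemma}

\begin{proof}
The hypothesis gives $G(u)=O(|u|^{-3})$. Integrate $P(u)G(-u)G(u+2\sigma)$ along $\Re u=-\sigma$ and close the contour to the right. The only poles inside are at $u=0,\dots,n$, with residues $-P(k)s_kG(k+2\sigma)$. On the line, the product of the last two factors is $|G(\sigma+iy)|^2$. It remains to combine the contributions of $y$ and $-y$.
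\end{proof}

\begin{theorem}\label{thm:general}
Let $p\ge1$, and assume that
\begin{equation}\label{eq:interlace}
a_1\ge\tfrac12,\qquad\lambda\ge2a_1,\qquad 0<b_1\le a_1+\tfrac12\le b_2\le a_2\le b_3\le\dots\le a_p\le b_{p+1},
\end{equation}
where for $p=1$ the chain ends at $b_2$. If
\begin{equation}\label{eq:linear}
\sum_{j=1}^{p+1}b_j-\sum_{i=1}^pa_i\le2a_1+\frac12,
\end{equation}
then:
\begin{enumerate}
\item[(i)] ${}_{p+1}F_{p+1}(-n,\bm a;\bm b;x)\in\P_n(\R_{>0})$ for all $n\in\N$;
\item[(ii)] ${}_{p+2}F_{p+1}(-n,n+\lambda,\bm a;\bm b;x)\in\P_n(\R_{>0})$ for all $n\in\N$;
\item[(iii)] ${}_pF_{p+1}(\bm a;\bm b;x)\in\LP$.
\end{enumerate}
Conversely, if $a_1-b_1\notin\Z_{\ge0}$, then each of \textup{(i)}, \textup{(ii)} and \textup{(iii)} implies \eqref{eq:linear}.
\end{theorem}

\begin{proof}
After the substitutions $x\mapsto x/n$ and $x\mapsto x/n^2$, respectively, the polynomials in (i) and (ii) converge locally uniformly to ${}_pF_{p+1}(\bm a;\bm b;-x)$. So each of (i) and (ii) implies (iii).

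(Necessity) If \eqref{eq:linear} fails, then $2a_1+\nu<0$ in \eqref{eq:nuR}. Also $R\ne0$, because $b_j>a_1$ for $j\ge2$ and $a_1-b_1\notin\Z_{\ge0}$. By Lemma~\ref{lem:infinity}(i), assertion (iii) fails.

(Sufficiency) Let $\mathcal C$ be the set of parameters $(\bm a,\bm b,\lambda)$ satisfying \eqref{eq:interlace} for which $a_1>1/2$, $b_2>a_1+1/2$, and \eqref{eq:linear} is strict. This set is convex. It contains the points with $a_1>1/2$, $\lambda\ge2a_1$ and
$$
b_1=a_1,\qquad b_2=a_2=\dots=b_{p+1}\in\big(a_1+\tfrac12,\,2a_1+\tfrac12\big),
$$
where the polynomials in (i) and (ii) reduce to polynomials \eqref{eq:classical}. Every point satisfying \eqref{eq:interlace} and \eqref{eq:linear} is in the closure of $\mathcal C$. By the deformation principle and a passage to the limit, it suffices to exclude multiple positive zeros for parameters in $\mathcal C$.

Suppose that $x_0>0$ is such a zero. Let $s_0,\dots,s_n$ be the terms of the polynomial at $x_0$, so that $\sum s_k=\sum ks_k=0$, and put $s_{-1}=s_{n+1}=0$. Define
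$$
\mathcal A(u)=\frac{u\prod_{j=1}^{p+1}(u+b_j-1)}{\prod_{i=2}^p(u+a_i-1)},\qquad
\mathcal B(u)=\begin{cases}(u+a_1)(n-u)&\text{in case (i)},\\(u+a_1)(n-u)(u+n+\lambda)&\text{in case (ii)}.\end{cases}
$$
Then $\mathcal A(k)s_k+x_0\mathcal B(k-1)s_{k-1}=0$ for $0\le k\le n+1$. Let $\sigma=a_1-1/2>0$; the poles of $\mathcal A$ lie to the left of $-\sigma$. Multiply the recurrence by $G(k+2\sigma)$, sum over $k$, and apply Lemma~\ref{lem:parseval} to both parts. Since $2\sigma+1=2a_1$, we get
\begin{equation}\label{eq:energy}
\int_0^\infty\Re\mathcal A(-\sigma+iy)\,|G(\sigma+iy)|^2dy+x_0\int_0^\infty\Re\mathcal B(-a_1+iy)\,|G(a_1+iy)|^2dy=0 .
\end{equation}
Now $\Re\mathcal B(-a_1+iy)$ equals $y^2$ in case (i) and $(\lambda-2a_1)y^2$ in case (ii), so it is non-negative. Since $G\not\equiv0$, we reach a contradiction once we show that
\begin{equation}\label{eq:positive}
\Re\mathcal A(-\sigma+iy)>0,\qquad y>0 .
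\end{equation}

Put $\rho=a_1+\frac12-b_1\ge0$ and, for $j\ge2$, $\alpha_j=a_j-a_1-\frac12$ and $\beta_j=b_j-a_1-\frac12$. Then
$$
\mathcal A(-\sigma+iy)=(iy-\sigma)(iy-\rho)\,\frac{\prod_{j=2}^{p+1}(iy+\beta_j)}{\prod_{j=2}^p(iy+\alpha_j)} .
$$
As $\arg(iy+s)=\pi/2-\arctan(s/y)$, this number has argument $3\pi/2+\Theta$, where
$$
\Theta=\arctan\frac\sigma y+\arctan\frac\rho y-\int_S\frac{y\,ds}{s^2+y^2},\qquad S=[0,\beta_2]\cup[\alpha_2,\beta_3]\cup\dots\cup[\alpha_p,\beta_{p+1}].
$$
Here we used that, by \eqref{eq:interlace}, these intervals do not overlap. Clearly $\Theta<\pi$. The strict form of \eqref{eq:linear} says precisely that the length of $S$ satisfies $|S|<2a_1-b_1=\sigma+\rho$. The integrand decreases in $s$, and $\arctan$ is subadditive on $[0,\infty)$, so
$$
\int_S\frac{y\,ds}{s^2+y^2}\le\arctan\frac{|S|}y<\arctan\frac\sigma y+\arctan\frac\rho y .
$$
Thus $0<\Theta<\pi$, and $\cos(3\pi/2+\Theta)=\sin\Theta>0$. This proves \eqref{eq:positive}.
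\end{proof}

\section{${}_1F_2$ functions in the Laguerre--P\'olya class}\label{sec:sokal}

With the thresholds \eqref{eq:tau} of the ${}_2F_2$ polynomials, define
$$
\tau(a,b)=\inf_{n\in\N}\tau_{(n)}(a,b),\qquad c_0=3a+\tfrac12-b .
$$

\begin{theorem}\label{thm:sokal}
Let $a>0$ and $0<b\le c$. Then
\begin{equation}\label{eq:sokal}
\HGF{1}{2}{a}{b,\ c}{x}\in\LP\quad\Longleftrightarrow\quad c\le\tau(a,b).
\end{equation}
If $a-b\in\Z_{\ge0}$, then $\tau(a,b)=\infty$. Otherwise, membership in $\LP$ implies $c\le c_0$, and for $b\le c_0$ the following alternative holds.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{eq:gamma}
\sqrt\pi\,\Gamma(a)\le\big|\Gamma(b-a)\,\Gamma(c_0-a)\big|,
\end{equation}
then $\tau(a,b)=c_0$. For $a\ge1/2$, condition \eqref{eq:gamma} is equivalent to $b\le a+1/2$.
\item[(ii)] If \eqref{eq:gamma} fails, then $a<\tau(a,b)<c_0$, and $\tau(a,b)$ is the least $t>a$ for which ${}_1F_2(a;\min\{b,t\},t;x)$ has a multiple zero.
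\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence \eqref{eq:sokal} follows from \eqref{eq:jensen} and Theorem~\ref{thm:count}. If $a-b\in\Z_{\ge0}$, the ${}_2F_2$ polynomials are real-rooted for all $c$, by \eqref{eq:classical} and \eqref{eq:rolle}. Assume from now on that $a-b\notin\Z_{\ge0}$. If $c>c_0$, then $2c\ge b+c>3a$, so $c>a$ and $R\ne0$. By Lemma~\ref{lem:infinity}(i), the function is not in $\LP$.

Let $b\le c_0$. We have just seen that $\tau(a,b)\le c_0$, and equality holds if and only if the function is in $\LP$ for $c=c_0$. We parametrize the plane $c=c_0$, on which $2a+\nu=0$, by
\begin{equation}\label{eq:uv}
a=\tfrac12+u+v,\qquad b=1+2u+v,\qquad c=1+u+2v,\qquad u\le v .
\end{equation}
On this plane
$$
R=\frac{\Gamma(\frac12)\,\Gamma(\frac12+u+v)}{\Gamma(\frac12+u)\,\Gamma(\frac12+v)},
$$
and \eqref{eq:gamma} says that $|R|\le1$. By Lemma~\ref{lem:infinity}(i), this condition is necessary for membership in $\LP$. If $uv>0$, then $R>1$ by the strict log-convexity of $\Gamma$. So \eqref{eq:gamma} forces $u\le0\le v$.

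\medskip
\textbf{Assertion (i) for $a\ge1/2$.} Here $u+v\ge0$, so $u\le0\le v$ is equivalent to $u\le0$, that is, to $b\le a+1/2$. In that case the function is in $\LP$ by Theorem~\ref{thm:general}, and hence \eqref{eq:gamma} holds. This proves both claims.

\medskip
\textbf{Assertion (i) for $a<1/2$.} Assume \eqref{eq:gamma}. Now $u<-v\le0$. If $v=0$, the function is
$$
{}_1F_2\big(a;2a,a+\tfrac12;x\big)={}_0F_1\big(\,\cdot\,;a+\tfrac12;x/4\big)^2\in\LP .
$$
Let $v>0$. From $b>0$ we get $v<1$ and $u>-1$, so $s=u+\frac12$ lies in $(-\frac12,\frac12)$. Keep $v$ fixed and move $s$ monotonically to $0$. The parameters
$$
(a,b,c)=\big(s+v,\ 2s+v,\ s+2v+\tfrac12\big)
$$
stay positive, and $uv$ stays negative. At $s=0$ we have $a=b$, so the function is a Bessel function and belongs to $\LP$.

Along this path $|R|$ is a constant multiple of $\Gamma(s+v)/|\Gamma(s)|$. With $\psi=\Gamma'/\Gamma$, its logarithmic derivative is
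$$
\psi(s+v)-\psi(s)=\psi(s+v)-\psi(s+1)+\frac1s .
$$
This is positive for $s>0$ and, since $v<1$, negative for $s<0$. So $|R|<1$ everywhere on the path, except possibly at its initial point.

We claim that there are no multiple real zeros where $|R|<1$. The function $y=x^{u+v}\,{}_1F_2(a;b,c;-x)$ satisfies
$$
\theta^3y+(x-u^2-uv-v^2)\,\theta y+\Big(\frac x2-uv(u+v)\Big)y=0 .
$$
We use Mammana's identity from the oscillation theory of third-order equations (see \cite{Gregus}), which is checked by differentiation:
$$
E:=y\,\theta^2y-\tfrac12(\theta y)^2+\tfrac12(x-u^2-uv-v^2)\,y^2\quad\text{satisfies}\quad\theta E=uv(u+v)\,y^2 .
$$
Thus $E$ is constant or strictly monotone on $(0,\infty)$. It is negative near the origin, where $E\sim\frac12uv\,x^{2(u+v)}$. At a zero of $y$ we have $E=-\frac12(\theta y)^2\le0$. At a multiple zero $x_0$ we would have $E(x_0)=0$, hence $E>0$ on $(x_0,\infty)$, and $y$ would have no zeros there. This contradicts \eqref{eq:asymp} when $|R|<1$, and the claim follows.

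By Lemma~\ref{lem:infinity}(ii), membership in $\LP$ is therefore an open condition on the path without its initial point. It is also a closed condition, and it holds at $s=0$. So it holds on the whole path, including the initial point.

\medskip
\textbf{Assertion (ii).} If \eqref{eq:gamma} fails, we know that $a\le\tau<c_0$, where $\tau=\tau(a,b)$. Let $f_t$ be the entire functions defined by \eqref{eq:path} with empty $\bm d$. By \eqref{eq:jensen} and Theorem~\ref{thm:count}, applied at each point of the path, $f_t$ has only real zeros if and only if $t\le\tau$. At $t=\tau$ we have $2a+\nu>0$, so Lemma~\ref{lem:infinity}(ii) shows that $f_\tau$ must have a multiple zero. In particular, $\tau>a$. For $a<t<\tau$ there is no multiple zero, since by Proposition~\ref{prop:split} it would produce non-real zeros immediately after $t$.
\end{proof}

The classification is summarized in Table~\ref{tab:1F2}.

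\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$\mathbf a$ & $\mathbf b$ & \textbf{${}_1F_2\in\LP$ exactly when}\\
\hline
$\R_{>0}$ & $a-b\in\Z_{\ge0}$ & always\\
\hline
$\R_{\ge1/2}$ & $b\le a+1/2$ & $b+c\le3a+1/2$\\
\hline
$(0,1/2)$ & $b\le c_0$ and \eqref{eq:gamma} holds & $b+c\le3a+1/2$\\
\hline
$\R_{>0}$ & $b\le c_0$ and \eqref{eq:gamma} fails & $c\le\tau(a,b)$ (first double zero)\\
\hline
$\R_{>0}$ & $b>c_0$ & never\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The function ${}_1F_2(a;b,c;x)$ for $0<b\le c$, with $c_0=3a+1/2-b$. In rows 2--5 we assume $a-b\notin\Z_{\ge0}$. The same conditions describe when ${}_2F_2(-n,a;b,c;x)$ is real-rooted for every $n$.}
\label{tab:1F2}
\end{table}

\begin{example}[Lommel functions]
Up to a factor, the Lommel function $s_{\mu,\kappa}(z)$ is
$$
\HGF{1}{2}{1}{\frac{\mu-\kappa+3}2,\ \frac{\mu+\kappa+3}2}{-\frac{z^2}4}.
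$$
Let $\mu\le|\kappa|<\mu+3$ and $|\kappa|\ne\mu+1$. By row 2 of Table~\ref{tab:1F2}, all its zeros are real if and only if $\mu\le1/2$. The case $\kappa=\mu$ is the Struve function, whose zeros were studied by Steinig \cite{Steinig}.
\end{example}

\section{New building blocks for finite free convolution}\label{sec:conv}

The finite free multiplicative convolution $\boxtimes_n$ of \cite{MSS} concatenates the parameters of hypergeometric polynomials \cite[Theorem 3.1]{MMP}. By Szeg\H{o}'s composition theorem, convolution with a polynomial having $n$ positive zeros preserves real-rootedness, as well as positivity or negativity of the zeros \cite[Proposition 2.7]{MMP}. Hence each of the polynomials found above can be used as a building block.

\begin{corollary}\label{cor:blocks}
Let $(\bm a,\bm b)$ satisfy the conditions on $\bm a$ and $\bm b$ in \eqref{eq:interlace} and \eqref{eq:linear}. Alternatively, let $\bm a=(a)$ and $\bm b=(b,c)$, with $a>0$ and $0<b\le c\le\tau_{(n)}(a,b)$. Then, for $K=\R$, $\R_{>0}$ or $\R_{<0}$,
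$$
\HGF{i+1}{j}{-n,\ \bm a'}{\bm b'}{x}\in\P_n(K)\quad\Longrightarrow\quad\HGF{i+p+1}{j+p+1}{-n,\ \bm a',\ \bm a}{\bm b',\ \bm b}{x}\in\P_n(K),
$$
where $p$ is the size of $\bm a$.
\end{corollary}

For $p=1$ the condition $c\le\tau_{(n)}(a,b)$ is also necessary, as we see by taking $\bm a'$ and $\bm b'$ empty.

\begin{remark}
The positive-rooted ${}_2F_2$ families in \cite[Proposition 4.10 (i)--(iv)]{MMP} come from a product formula for Bessel functions and involve integer shifts of the parameters. For $a\ge1/2$, all of them lie in the solid region
$$
\min\{b_1,b_2\}\le a+\tfrac12,\qquad b_1+b_2\le3a+\tfrac12 ,
$$
throughout which the polynomials are real-rooted in every degree. So the integrality conditions there can be dropped.
\end{remark}

\begin{remark}
Passing to reciprocal polynomials \cite[Lemma 2.1]{MMP}, Theorem~\ref{thm:count} also classifies the real-rooted polynomials ${}_3F_1(-n,a_1,a_2;b_1;x)$ and ${}_3F_2(-n,a_1,a_2;b_1,b_2;x)$ with $a_1,a_2,b_1<-n+1$ and $b_2>0$.
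\end{remark}

\end{document}
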